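\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Euclidean arrangements without selection of contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a half-page proof of Fresen's estimate for $\conv(K\cup tB_2^n)$,
where $K$ is a symmetric convex body in John's position. It uses only John's
theorem and the Gaussian Poincar\'e inequality, gives explicit constants, and
covers all radii $1\le t\le\sqrt n$. We then deduce the randomized isomorphic
Dvoretzky theorem, its version for the coordinate subspaces of a random
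basis, and Tikhomirov's decomposition into almost Euclidean subspaces, the
last with a logarithmic factor removed.
\end{abstract}

\section{Introduction}

By Dvoretzky's theorem, an $n$-dimensional normed space has almost Euclidean
subspaces of dimension $c\log n$. Milman and Schechtman \cite{MiSc1,MiSc2}
showed that for $\log n\le k<n$ it has a $k$-dimensional subspace within
distance $C\sqrt{k/\log(1+n/k)}$ of $\ell_2^k$; see also Gu\'edon \cite{Gu}.
Litvak, Mankiewicz and Tomczak-Jaegermann \cite{LMT} proved that in John's
position a random subspace will do. Fresen \cite{Fr} reduced this to a single
estimate for the body $\conv(K\cup tB_2^n)$, where $K$ is the unit ball, and
used the estimate to control whole arrangements of subspaces. That estimate
is the central result of \cite{Fr}, and our purpose is to prove it simply.

The earlier arguments that we know begin by selecting a large, well behaved
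family of vectors. Fresen uses Vershynin's theorem \cite{Ve}, a result of
restricted invertibility type, to find $n/2$ contact points that are
equivalent to an orthonormal system. He then passes to a dual basis and a new
inner product, counts the large coordinates of a Gaussian vector, and
transfers the outcome back to John's position. Another route to the
isomorphic theorem \cite{GGM,FY} sparsifies John's decomposition, and in its
sharp form relies on the solution of the Kadison--Singer problem.

We select nothing. John's decomposition bounds the squared distance from a
point to a dilate of $K$ from below by a sum of functions of one variable. At
a Gaussian point, the expectation of this sum does not depend on the angles
between the contact points, so there is no need to make them nearly
orthogonal. Since the distance is $1$-Lipschitz, its second moment controls
its typical size, and the estimate follows.

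Comparing $K$ with the cube through the whole of John's decomposition is an
idea of Ball \cite{Ba}. Schechtman and Schmuckenschl\"ager \cite{ScSc}
applied it to Gaussian measure. Closest to our argument is its application to
$\int\exp(-\pi\dist(x,K)^2)\,dx$ by Alonso-Guti\'errez, Hern\'andez Cifre and
Yepes Nicol\'as \cite{AHY}, and we claim no novelty for the pointwise
inequality (\ref{pointwise}) below. Those papers use the Brascamp--Lieb
inequality, whereas linearity of expectation is enough here.

\section{Main results}

Throughout, $\|\cdot\|$ is a norm on $\R^n$ whose unit ball $K$ is in John's
position: the Euclidean ball $B_2^n$ is the ellipsoid of largest volume in
$K$. Every $n$-dimensional real normed space can be represented in this way.
The Euclidean norm is $|\cdot|$, and $c,C,\ldots$ are positive universal
constants. For $t\ge1$ put
\[
K_t=\conv(K\cup tB_2^n),
\]
and write $M_t$, $\Mb_t$ and $b_t$ for the median, mean and maximum of the
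norm $\|\cdot\|_{K_t}$ on $S^{n-1}$.

\subsection{The isomorphic theory}

\begin{theorem}\label{main}
For all $n\ge1$ and $1\le t\le\sqrt n$,
\[
\frac{M_t}{b_t}\ \ge\ tM_t\ \ge\ t\sqrt{\frac1{8n}\log\frac{en}{t^2}}.
\]
\end{theorem}

This is \cite[Lemma 1]{Fr}, with the constants there equal to $c=8^{-1/2}$,
$c'=e$ and $c_1=c_2=1$. Its two principal consequences,
\cite[Corollaries 2 and 3]{Fr}, involve the quantity
\[
\rho(k)=\left(\frac{k+\log n}{\log(1+n/k)}\right)^{1/2},\qquad k\in\mathbb N,
\]
and a universal constant $A\ge1$ that is fixed in Section \ref{iso}.

\begin{corollary}\label{dvor}
Let $1\le k\le n$, let $t=A\rho(k)$, and let $E$ be a uniformly distributed
$k$-dimensional subspace of $\R^n$. Outside an event of probability
$Ce^{-3k}n^{-3}$,
\[
\tfrac12\Mb_t|x|\le\|x\|\le\tfrac32\,t\Mb_t|x|\qquad\text{for all }x\in E.
\]
\end{corollary}

For $a\in\R^n\setminus\{0\}$, let $\|a\|_0$ be the size of the support of
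$a$. Let $\|a\|_{cyc}$ be the size of the shortest interval of
$\mathbb Z/n\mathbb Z$ containing the support, and $\|a\|_{Kol}$ the
Kolmogorov complexity of the support, viewed as a binary string of length
$n$. Set
\[
D(a)=A\min\left\{\|a\|_0^{1/2},\ \rho(\|a\|_{cyc}),\
\rho(\|a\|_0+\|a\|_{Kol})\right\}.
\]

\begin{corollary}\label{arr}
Let $(e_i)_1^n$ be the columns of a Haar distributed orthogonal matrix.
Outside an event of probability $Cn^{-2}$,
\[
\tfrac12\Mb_{D(a)}|a|\le\Big\|\sum_{i=1}^na_ie_i\Big\|
\le\tfrac32\,D(a)\Mb_{D(a)}|a|\qquad\text{for all }a\ne0.
\]
\end{corollary}

The factor $3/2$ also arises in the proofs in \cite{Fr}, although it is
suppressed in the statements there. It cannot be replaced by $1$. Indeed,
take $k=\lceil\log n\rceil$, so that $t$ stays bounded, and
$K=B_2^{n-m}\times[-1,1]^m$ with $t^2\le m<k$. Then $t\Mb_t<1$, while every
$k$-dimensional subspace contains a vector with $\|x\|=|x|=1$.

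For further consequences of Theorem \ref{main}, including an isomorphic
global Dvoretzky theorem, Fresen refers to Chasapis and Giannopoulos
\cite{ChGi}; we have not been able to consult that paper.

\subsection{The almost-isometric theory}

The case $t=1$ of Theorem \ref{main} is the classical lower bound for the
median $M_1$ of $\|\cdot\|$. Together with concentration of measure, it gives
the following decomposition.

\begin{theorem}\label{decomp}
There are universal constants $c_*,C_*>0$ with the following property. If
$0<\varepsilon<1/2$ and $\varepsilon^2\log n\ge C_*\log(1/\varepsilon)$, then
$\R^n$ is an orthogonal direct sum of subspaces of dimension at least
$c_*\varepsilon^2\log n$, on each of which
\[
(1-\varepsilon)M_1|x|\le\|x\|\le(1+\varepsilon)M_1|x|.
\]
\end{theorem}

Tikhomirov (see \cite[Theorem 5]{Fr}) proved this with the smaller dimension
$c\varepsilon^2\log n/\log(1/\varepsilon)$, in the narrower range where
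$\varepsilon$ is at least of order $(\log\log n)^{3/2}(\log n)^{-1/2}$. We
keep his idea of splitting the space twice. By taking the first blocks of
dimension about $\log n$ and working with their means, we avoid his case
distinction and his conditioning argument for medians. The characterization
of nontrivial cotype in \cite{Fr} does not depend on the estimate for $K_t$,
and we do not revisit it.

\section{Background}

The proof of Theorem \ref{main} uses two textbook facts.

\medskip\noindent\textbf{John's theorem} (\cite{Jo}, see also
\cite[Chapter 2]{AGM}). There are $u_1,\dots,u_m\in S^{n-1}\cap\partial K$
and $\lambda_1,\dots,\lambda_m>0$ such that
\begin{equation}\label{john}
|x|^2=\sum_{i=1}^m\lambda_i\langle x,u_i\rangle^2\qquad(x\in\R^n).
\end{equation}
Taking traces gives $\sum\lambda_i=n$. A hyperplane supporting $K$ at $u_i$
also supports $B_2^n$, so $|\langle y,u_i\rangle|\le1$ for all $y\in K$. In
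particular $K\subseteq\sqrt nB_2^n$.

\medskip\noindent\textbf{The Gaussian Poincar\'e inequality}
(see \cite[Section 3.7]{BLM}). If $G$ is a standard Gaussian vector in $\R^n$
and $f:\R^n\to\R$ is $1$-Lipschitz, then $\Var f(G)\le1$.

\medskip
To pass from Theorem \ref{main} to subspaces we use Milman's theorem
\cite{Mi}, as \cite{Fr} does. The corollaries need only $\varepsilon=1/2$.
The stated dependence on $\varepsilon$ is due to Gordon \cite{Go} and
Schechtman \cite{Sc}.

\begin{theorem}\label{milman}
Let $N$ be a norm on $\R^n$ with mean $\mu$ and maximum $b$ on $S^{n-1}$. Let
$0<\varepsilon\le1/2$ and $d=c_0\varepsilon^2n\mu^2/b^2$. If $F$ is a
subspace with $\dim F\le d$ and $U$ is Haar distributed in $O(n)$, then with
probability at least $1-C_0e^{-d}$,
\[
(1-\varepsilon)\mu|x|\le N(Ux)\le(1+\varepsilon)\mu|x|
\qquad\text{for all }x\in F.
\]
\end{theorem}

For Theorem \ref{decomp} only, we also need concentration on the rotation
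group (\cite{GM}, see also \cite{MS}). If $h:SO(n)\to\R$ is $L$-Lipschitz for
the Hilbert--Schmidt distance and $U$ is Haar distributed in $SO(n)$, then
\begin{equation}\label{so}
\Prob\{|h(U)-\E h(U)|>r\}\le C\exp(-cnr^2/L^2)\qquad(r>0).
\end{equation}
In particular, the mean and the median of $h$ differ by at most $CL/\sqrt n$.

\section{Isomorphic theory}\label{iso}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=\sqrt{2n}\,M_t$, and let $f(x)=\dist(x,sK)$ be the Euclidean distance
from $x$ to $sK$. We bound $\E f(G)^2$ from both sides, where $G$ is a
standard Gaussian vector.

Every $y\in sK$ satisfies $|\langle y,u_i\rangle|\le s$. Applying
(\ref{john}) to $x-y$ and minimizing over $y$, we get
\begin{equation}\label{pointwise}
f(x)^2\ge\sum_{i=1}^m\lambda_i\big(|\langle x,u_i\rangle|-s\big)_+^2 .
\end{equation}
Each $\langle G,u_i\rangle$ is standard normal and $\sum\lambda_i=n$. Since
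$(r+s)^2/2\le r^2+s^2$,
\begin{equation}\label{lower}
\E f(G)^2\ge n\sqrt{\frac2\pi}\int_0^\infty r^2e^{-(r+s)^2/2}\,dr
\ge\frac{n}{\sqrt8}\,e^{-s^2}.
\end{equation}

On the other hand, the events $\{\|G/|G|\|_{K_t}\le M_t\}$ and
$\{|G|^2\le2n\}$ are independent. Each has probability at least $1/2$, the
second by Markov's inequality. When both occur,
$G\in sK_t\subseteq sK+stB_2^n$. Thus $\Prob\{f(G)\le st\}\ge1/4$. As $f$ is
$1$-Lipschitz, $\Var f(G)\le1$, and Chebyshev's inequality gives
$\E f(G)\le st+2$. Hence
\begin{equation}\label{upper}
\E f(G)^2\le(st+2)^2+1\le6t^2(1+s^2)\le6t^2e^{s^2}.
\end{equation}

Comparing (\ref{lower}) with (\ref{upper}), and using $6\sqrt8<e^3$, we
obtain
\[
\log\frac{en}{t^2}\le4+2s^2=4+4nM_t^2\le8nM_t^2,
\]
where the last step holds because $K_t\subseteq\sqrt nB_2^n$. Finally,
$b_t\le1/t$ because $tB_2^n\subseteq K_t$.
\end{proof}

The corollaries follow by Fresen's method: apply Theorem \ref{milman} to
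$K_t$ and take a union bound. Say that $U\in O(n)$ is \emph{$t$-good} on a
subspace $F$ if
\[
\tfrac12\Mb_t|x|\le\|Ux\|\le\tfrac32\,t\Mb_t|x|\qquad\text{for all }x\in F.
\]

\begin{lemma}\label{good}
There is a universal $A\ge1$ such that the following holds whenever
$k\in\mathbb N$, $\dim F\le k$ and $U$ is Haar distributed in $O(n)$.
\begin{enumerate}
\item[(i)] $U$ fails to be $A\rho(k)$-good on $F$ with probability at most
$C_0e^{-3k}n^{-3}$.
\item[(ii)] If $k\le n$, then $U$ fails to be $A\sqrt k$-good on $F$ with
probability at most $C_0(en/k)^{-3k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be $\rho(k)$ or $\sqrt k$, and let $t=Ar$. Note that $r\ge1$, since
$\log(1+n/k)\le1+\log n$. If $t\ge\sqrt n$, then $K_t=tB_2^n$ and
$\Mb_t=1/t$, so every $U$ is $t$-good. Assume that $t<\sqrt n$.

Because $\|\cdot\|_{K_t}\le\|\cdot\|\le t\|\cdot\|_{K_t}$, the conclusion of
Theorem \ref{milman} for $N=\|\cdot\|_{K_t}$ and $\varepsilon=1/2$ implies
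that $U$ is $t$-good on $F$. We have $\Mb_t\ge M_t/2$ and
$\log(en/r^2)\le(1+2\log A)\log(en/t^2)$. So by Theorem \ref{main}, the
parameter $d$ of Theorem \ref{milman} satisfies
\[
d\ge\frac{c_0}{128}\,t^2\log\frac{en}{t^2}\ge9r^2\log\frac{en}{r^2}
\]
once $A$ is large enough. Taking $r=\sqrt k$ proves (ii).

Now let $r=\rho(k)$. Since $r<\sqrt n$, we have $k\le n$. Therefore
$\log(1+n/k)>2/3$ and $k+\log n\le2\sqrt{kn}$, so that $r^2\le3\sqrt{kn}$.
It follows that
\[
1+n/k\le2n/k\le18(n/r^2)^2\le(en/r^2)^3 .
\]
Hence $d\ge3r^2\log(1+n/k)=3(k+\log n)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{dvor} and \ref{arr}]
Corollary \ref{dvor} is part (i) of the lemma with $E=UF$. For Corollary
\ref{arr}, apply the lemma for each $k\ge1$ to the coordinate subspaces with
the following supports:
\begin{itemize}
\item part (ii) to the $\binom nk\le(en/k)^k$ sets of size $k$;
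\item part (i) to the cyclic intervals of size $k$, of which there are at
most $n$;
\item part (i) to the nonempty sets whose size and complexity add up to $k$.
There are fewer than $2^k$ of these, as each is the output of a binary
program of length less than $k$.
\end{itemize}
Since $(en/k)^{-2k}\le k^2e^{-2k}n^{-2}$ for $k\le n$, the total probability
of failure is at most
\[
\frac{C_0}{n^2}\sum_{k\ge1}\left(k^2e^{-2k}+e^{-3k}+2^ke^{-3k}\right)
\le\frac{C}{n^2}.
\]
If there is no failure, then for every $a\ne0$ the matrix $U$ is $D(a)$-good
on a subspace containing $a$, whichever term attains the minimum in $D(a)$.
As $Ua=\sum a_ie_i$, this is the required inequality.
\end{proof}

\section{Almost-isometric theory}

\begin{proof}[Proof of Theorem \ref{decomp}]
Write $M=M_1$, $\Mb=\Mb_1$ and $k=\lceil\log n\rceil$. Theorem \ref{main}
gives $nM^2\ge k/8$. By choosing $C_*$ large we make both $n$ and
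$\varepsilon^2k$ as large as needed; the other constants below do not depend
on $C_*$. For $\theta\in S^{n-1}$ the function $U\mapsto\|U\theta\|$ is
$1$-Lipschitz on $SO(n)$, so $|\Mb-M|\le C/\sqrt n\le\varepsilon M/8$.

Split $\R^n$ orthogonally into blocks $F$ with $k\le\dim F<2k$, and let $U$
be Haar distributed in $SO(n)$. Let $\mu_F(U)$ and $b_F(U)$ be the mean and
the maximum of $\|U\theta\|$ over the unit sphere of $F$. Then
$\E\mu_F=\Mb$. If $\sigma_F$ is the uniform probability measure on that
sphere, then
\[
|\mu_F(U)-\mu_F(V)|\le\Big(\int|(U-V)\theta|^2\,d\sigma_F(\theta)\Big)^{1/2}
\le\frac{\|U-V\|_{HS}}{\sqrt k}.
\]
So (\ref{so}) gives
\[
\Prob\{|\mu_F-M|>\varepsilon M/4\}\le C\exp(-c\varepsilon^2k^2)\le Cn^{-2}.
\]
Next, the unit sphere of $F$ has a $1/2$-net of at most $5^{2k}$ points, and
$b_F$ is at most twice the maximum of $\|U\theta\|$ over this net. Apply
(\ref{so}) at each point of the net, with $r$ a large constant multiple of
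$\sqrt{k/n}$. This gives $\Prob\{b_F>C_1M\}\le Cn^{-2}$. There are at most
$n$ blocks, so we can fix $U$ such that
\[
|\mu_F-M|\le\varepsilon M/4\quad\text{and}\quad b_F\le C_1M
\qquad\text{for every block }F.
\]

Now apply Theorem \ref{milman} inside one space $E=UF$, with $\varepsilon/4$
in place of $\varepsilon$. Since $\mu_F/b_F\ge1/(2C_1)$, its parameter
satisfies $d\ge c_1\varepsilon^2k$ for some $c_1\in(0,1)$. Put
$\ell=\lfloor c_1\varepsilon^2k/2\rfloor\ge c_1\varepsilon^2k/4$. Split $E$
orthogonally into at most $2k/\ell\le C\varepsilon^{-2}$ pieces with
dimensions in $[\ell,2\ell)$, and apply one random orthogonal transformation
of $E$ to all of them. The probability that
\[
(1-\varepsilon/4)\mu_F|x|\le\|x\|\le(1+\varepsilon/4)\mu_F|x|
\]
fails on some piece is at most
$C\varepsilon^{-2}e^{-c_1\varepsilon^2k}\le C\varepsilon^{c_1C_*-2}<1$.
Choose a successful transformation separately for each block. Since
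$(1-\varepsilon/4)^2\ge1-\varepsilon$ and
$(1+\varepsilon/4)^2\le1+\varepsilon$, the resulting pieces form the required
decomposition, with $c_*=c_1/4$.
\end{proof}

\end{document}
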